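\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{Schur's Test and B\'{e}koll\'{e}-Bonami Weights on Certain Pseudoconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Huo, Wagner and Wick that the Bergman projection of a simple domain is bounded on $L^p_\sigma$ for every B\'{e}koll\'{e}-Bonami weight $\sigma$. The proof is Schur's test with a small negative power of the distance to the boundary. It uses no maximal function, dyadic system, good-$\lambda$ inequality or $A_p$ theory.
\end{abstract}

\section{Introduction}

B\'{e}koll\'{e} and Bonami \cite{Bek,BB} characterized the weights $\sigma$ for which the Bergman projection of the unit ball is bounded on $L^p_\sigma$. Their condition is Muckenhoupt's, imposed only on the non-isotropic balls that reach the boundary. Huo, Wagner and Wick \cite{HWW} showed that the condition remains sufficient on McNeal's \emph{simple domains}, which include the strongly pseudoconvex domains and the convex domains of finite type. Our purpose is to prove their theorem by elementary means.

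A simple domain $\Omega$ carries a quasi-metric $d$, recalled in Section 2, whose balls we denote by $B(z,r)$. We write $\mu$ for Lebesgue measure. A weight $\sigma$ is a locally integrable, almost everywhere positive function, and we use the same letter for the measure $\sigma\,d\mu$.

\begin{definition}
Let $1<p<\infty$ and $\sigma'=\sigma^{-1/(p-1)}$. The weight $\sigma$ is of class $\mathcal{B}_p$ if $\sigma,\sigma'\in L^1(\Omega)$ and
$$[\sigma]_{\mathcal{B}_p}:=\sup_{B=B(z,r);\ r>d(z,b\Omega)}\ \frac{\sigma(B)}{\mu(B)}\left(\frac{\sigma'(B)}{\mu(B)}\right)^{p-1}<\infty.$$
\end{definition}

Let $K$ be the Bergman kernel of $\Omega$, let $\mathcal{P}$ be the Bergman projection, and put $\mathcal{P}^+f(z)=\int_\Omega |K(z,w)|f(w)\,d\mu(w)$. The following is \cite[Theorem 1.2]{HWW}, together with the stronger statement for $\mathcal{P}^+$ that is also obtained there.

\begin{theorem}\label{main}
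If $\Omega$ is a simple domain, $1<p<\infty$ and $\sigma\in\mathcal{B}_p$, then $\mathcal{P}^+$ and $\mathcal{P}$ are bounded on $L^p_\sigma(\Omega)$.
\end{theorem}

We know of two earlier methods of proof. The one in \cite{HWW}, modeled on \cite{Bek}, regularizes $\sigma$ to an $A_p$ weight, applies Muckenhoupt's maximal theorem, and compares $\mathcal{P}^+$ with a maximal function by a good-$\lambda$ inequality. The more direct one, also due to Huo, Wagner and Wick \cite{HWW2}, follows \cite{PR,RTW}; Gan, Hu and Khan \cite{GHK} treated convex domains independently in this way. It takes the adjacent dyadic systems of \cite{HK} on $b\Omega$, builds tents over them, dominates $\mathcal{P}^+$ by sparse operators, and estimates those with weighted maximal functions.

Here we return to the method that Forelli and Rudin \cite{FR} used for power weights on the ball (see also \cite{McSt} for convex domains). Set
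$$\delta(z)=d(z,b\Omega),\qquad D(z,w)=\delta(z)+\delta(w)+d(z,w).$$
The $\mathcal{B}_p$ condition splits the known size bound for $K$ into one factor involving only $\sigma$ and one involving only $\sigma'$. The point of this paper is that each factor satisfies a Forelli-Rudin estimate with respect to its own weight: for $\nu=\sigma$ or $\sigma'$ and small $\varepsilon>0$,
$$\int\frac{\delta(w)^{-\varepsilon}}{\nu(B(z,D(z,w)))}\,d\nu(w)\lesssim\delta(z)^{-\varepsilon}.$$
H\"{o}lder's inequality then gives the theorem.

The reason for this estimate is that $b\Omega$ is porous. The measure of the $t$-neighborhood of a porous set is known to decay like a power of $t$ when the measure is doubling \cite{JJKRRS}, and Lemma \ref{decay} adapts the familiar argument with shells, for which see \cite[Lemma 2.1]{Kae}. A similar decay estimate occurs inside the good-$\lambda$ argument of \cite{HWW}, where it is deduced from the $A_\infty$ property of the regularized weight. For \emph{radial} doubling weights on the disc, small negative powers of $1-|z|$ and Schur's test are established tools; see \cite[Section 2]{DHWW} and its references. We have not found a proof of this kind for general $\mathcal{B}_p$ weights in the literature.

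We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $\Omega$, $p$, $\sigma$ and fixed exponents, but not on points, radii or functions. We write $A\approx B$ if $A\lesssim B\lesssim A$.

\section{Background and Definitions}

Let $\Omega=\{\rho<0\}\subset\mathbb{C}^n$ be a bounded pseudoconvex domain of finite type with smooth defining function $\rho$. It is called \emph{simple} if it is strongly pseudoconvex, convex or decoupled, or if $n=2$. We quote two results on such domains. Neither involves weights, and both earlier proofs start from them as well.

The first collects results of \cite{Mc89,Mc91,Mc94a,Mc94b} in the unified form of \cite{Mc03}; see also \cite{NRSW}.

\begin{theorem}[McNeal]\label{mcneal}
Let $\Omega$ be simple. Then $b\Omega$ is covered by finitely many open sets $U$ with the following properties.
\begin{enumerate}
\item For $z\in U$ and small $t>0$ there is a polydisc $P(z,t)$ centered at $z$, with radii $\tau_j(z,t)\gtrsim t$, on which $|\rho-\rho(z)|\lesssim t$. It is taken in holomorphic coordinates that depend on $z$ and $t$ and are uniformly bi-Lipschitz.
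\item The functions $M(z,w)=\inf\{t:w\in P(z,t)\}$ patch to a quasi-metric $d$ on $N\cup b\Omega$, where $N$ is the part of $\Omega$ in a neighborhood of $b\Omega$. One has $d\approx M$ when $|z-w|$ is small, and $d\approx 1$ otherwise. Lebesgue measure is doubling on the balls $B(z,r)=\{w\in N:d(z,w)<r\}$, $z\in N$, and $\mu(B(z,t))\approx\prod_{j=1}^n\tau_j(z,t)^2$ for small $t$ and $z$ near $b\Omega$.
\item For $z,w\in U\cap\Omega$ and $t=|\rho(z)|+|\rho(w)|+M(z,w)$,
$$|K(z,w)|\lesssim\prod_{j=1}^n\tau_j(z,t)^{-2}.$$
\end{enumerate}
\end{theorem}

\begin{theorem}[Kerzman \cite{Ker}, Bell \cite{Bell}, Boas \cite{Boas}]\label{kerzman}
The kernel $K$ extends continuously to $(\overline\Omega\times\overline\Omega)\setminus\{(\zeta,\zeta):\zeta\in b\Omega\}$.
\end{theorem}

As in \cite{HWW}, the balls in the definition of $\mathcal{B}_p$ are those of $N$. If one prefers to extend $d$ to all of $\Omega$, the proof below applies with $N=\Omega$. We take $d$ to be symmetric and continuous,\footnote{Since $\mu$ is doubling, passing to an equivalent quasi-metric does not change $\mathcal{B}_p$. Every quasi-metric is equivalent to a power of a metric \cite{MS}, and that one is continuous by \eqref{euclid}. Continuity serves only to make the sets and functions below measurable.} and fix $\kappa>1$ such that
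\begin{equation}\label{triangle}
d(x,z)\le\kappa\max\{d(x,y),d(y,z)\},\qquad \delta(x)\le\kappa\max\{d(x,y),\delta(y)\}.
\end{equation}
The second inequality follows from the first by taking the infimum over $z\in b\Omega$. We also fix $R=6\sup d$, so that $D\le R/2$.

By Theorem \ref{mcneal}(1), the polydisc $P(z,t)$ contains a Euclidean ball about $z$ of radius comparable to $t$, and it meets $b\Omega$ only if $|\rho(z)|\lesssim t$. Hence
\begin{equation}\label{euclid}
d(z,w)\lesssim|z-w|,\qquad \delta(z)\approx|\rho(z)|\approx\dist(z,b\Omega),
\end{equation}
where $\dist$ is Euclidean distance. The two theorems now give
\begin{equation}\label{size}
|K(z,w)|\lesssim\frac{1}{\mu(B(z,D(z,w)))},\qquad z,w\in N.
\end{equation}
Indeed, if $D(z,w)$ is small, then $z$ and $w$ lie in a common $U$, and this is Theorem \ref{mcneal}(3) with $t\approx D(z,w)$. Otherwise \eqref{euclid} keeps $(z,w)$ away from the boundary diagonal, so $|K(z,w)|\lesssim 1$, while the right side is at least $1/\mu(\Omega)$.

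The only other geometric fact we need is the porosity of the boundary.

\begin{lemma}\label{porous}
There is $a\in(0,1)$ with the following property. For each $\zeta\in b\Omega$ and $0<t\le R$, there is a ball $B(y,at)$ all of whose points $x$ satisfy $d(x,\zeta)<t$ and $\delta(x)\ge at$.
\end{lemma}

\begin{proof}
Let $y$ lie on the inner normal at $\zeta$, with $|y-\zeta|=ct$. If the constant $c$ is small enough, then $y\in N$, $\dist(y,b\Omega)=ct$ and, by \eqref{euclid}, $d(y,\zeta)<t/\kappa$. By \eqref{euclid} again, $\delta(y)\ge\kappa at$ for some constant $a\in(0,1/\kappa)$. Both conclusions follow from \eqref{triangle}.
\end{proof}

\section{The Sufficiency of the $\mathcal{B}_p$ Condition}

Fix $\sigma\in\mathcal{B}_p$ and let $q=p/(p-1)$. The hypothesis says that
\begin{equation}\label{Bp}
\sigma(B)^{1/p}\sigma'(B)^{1/q}\lesssim\mu(B)\qquad\text{for } B=B(z,r),\quad r>\delta(z).
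\end{equation}
In the next three lemmas, $\nu$ is either of the finite measures $\sigma$ and $\sigma'$. The first lemma is the standard doubling property.

\begin{lemma}\label{doubling}
For each $\Lambda>1$ there is $C_\Lambda>1$ such that
$$\nu(B(z,\Lambda r))\le C_\Lambda\,\nu(B(z,r))\qquad\text{whenever } \Lambda r>\delta(z).$$
\end{lemma}

\begin{proof}
Let $B=B(z,\Lambda r)$ and $E=B(z,r)$. By \eqref{Bp}, the doubling of $\mu$ and H\"{o}lder's inequality,
$$\sigma(B)^{1/p}\sigma'(B)^{1/q}\lesssim\mu(B)\lesssim\mu(E)\le\sigma(E)^{1/p}\sigma'(E)^{1/q}.$$
The ratios $\sigma(B)/\sigma(E)$ and $\sigma'(B)/\sigma'(E)$ are both at least $1$, so both are bounded.
\end{proof}

\begin{lemma}\label{decay}
There is $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and every ball $B=B(z,r)$ with $\delta(z)<r\le R$,
$$\int_B\delta^{-\varepsilon}\,d\nu\lesssim r^{-\varepsilon}\nu(B).$$
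\end{lemma}

\begin{proof}
Let $S=\{\zeta\in b\Omega:d(\zeta,z)<\kappa r\}$ and $V_t=\{x\in N:d(x,S)<t\}$. For $0<t\le r$, \eqref{triangle} gives
\begin{equation}\label{inclusions}
B\cap\{\delta<t\}\subset V_t\subset B(z,\kappa^2r).
\end{equation}
We show that the shell $V_t\setminus V_{at}$ carries a fixed fraction of the mass of $V_t$.

Choose a maximal disjoint family of balls $B(y_j,at)$ contained in the shell. It is countable, since balls have positive measure. Given $x\in V_t$, take $\zeta\in S$ with $d(x,\zeta)<t$. The ball that Lemma \ref{porous} provides for $\zeta$ and $t$ lies in the shell, so it shares a point $u$ with some $B(y_j,at)$. Then $d(x,u)<\kappa t$, and so $d(x,y_j)<\kappa^2t$. Thus the balls $B(y_j,\kappa^2t)$ cover $V_t$. Since $\delta(y_j)<t$, Lemma \ref{doubling} gives, with $C=C_{\kappa^2/a}$,
$$\nu(V_t)\le\sum_j\nu(B(y_j,\kappa^2t))\le C\sum_j\nu(B(y_j,at))\le C\big(\nu(V_t)-\nu(V_{at})\big).$$

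Hence $\nu(V_{at})\le\theta\,\nu(V_t)$, where $\theta=1-1/C<1$. Iterating, and using \eqref{inclusions} and Lemma \ref{doubling}, we obtain
$$\nu(B\cap\{\delta<a^kr\})\le\theta^k\nu(V_r)\lesssim\theta^k\nu(B),\qquad k\ge0.$$
Choose $\varepsilon_0>0$ with $\theta a^{-\varepsilon_0}<1$. Splitting $B$ into the sets where $\delta\ge r$ and where $a^{k+1}r\le\delta<a^kr$ yields
\[\int_B\delta^{-\varepsilon}\,d\nu\lesssim r^{-\varepsilon}\nu(B)\Big(1+\sum_{k\ge0}a^{-(k+1)\varepsilon}\theta^k\Big)\lesssim r^{-\varepsilon}\nu(B).\qedhere\]
\end{proof}

Summing over annuli gives the weighted Forelli-Rudin estimate.

\begin{lemma}\label{forelli rudin}
For $0<\varepsilon\le\varepsilon_0$ and $z\in N$,
$$\int_N\frac{\delta(w)^{-\varepsilon}}{\nu(B(z,D(z,w)))}\,d\nu(w)\lesssim\delta(z)^{-\varepsilon}.$$
\end{lemma}

\begin{proof}
Let $r_k=2^k\delta(z)$. The sets $A_k=\{w\in N:r_k/2\le D(z,w)<r_k\}$, $k\ge1$, cover $N$. Each $A_k$ lies in $B(z,r_k)$, and is empty unless $r_k\le R$. On $A_k$ the denominator is at least $\nu(B(z,r_k/2))\gtrsim\nu(B(z,r_k))$, by Lemma \ref{doubling}. So Lemma \ref{decay} bounds the integral over $A_k$ by a constant times $r_k^{-\varepsilon}=2^{-k\varepsilon}\delta(z)^{-\varepsilon}$, and we sum over $k$.
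\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $|\mathcal{P}f|\le\mathcal{P}^+|f|$, it is enough to estimate $\mathcal{P}^+f$ for $f\ge0$. Outside $N\times N$ the kernel is bounded, by Theorem \ref{kerzman}. That part of the kernel therefore contributes to $\|\mathcal{P}^+f\|_{L^p_\sigma}$ at most a constant times
$$\sigma(\Omega)^{1/p}\int_\Omega f\,d\mu\le\sigma(\Omega)^{1/p}\sigma'(\Omega)^{1/q}\|f\|_{L^p_\sigma}.$$
It remains to estimate $Tf(z)=\int_N|K(z,w)|f(w)\,d\mu(w)$ on $N$.

Write $D=D(z,w)=D(w,z)$. The ball $B(z,\kappa D)$ contains both $B(z,D)$ and $B(w,D)$, and its radius exceeds $\delta(z)$. So \eqref{size}, the doubling of $\mu$ and \eqref{Bp} give
$$|K(z,w)|\lesssim\frac{1}{\mu(B(z,\kappa D))}\lesssim\frac{1}{\sigma(B(w,D))^{1/p}\,\sigma'(B(z,D))^{1/q}}.$$
Let $\eta=\varepsilon_0/(pq)$. Write $f=(f\delta^{\eta}\sigma^{1/p})\cdot(\delta^{-\eta}(\sigma')^{1/q})$ and apply H\"{o}lder's inequality:
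$$Tf(z)\lesssim\left(\int_N\frac{f(w)^p\,\delta(w)^{\eta p}}{\sigma(B(w,D))}\,d\sigma(w)\right)^{1/p}\left(\int_N\frac{\delta(w)^{-\eta q}}{\sigma'(B(z,D))}\,d\sigma'(w)\right)^{1/q}.$$
By Lemma \ref{forelli rudin} for $\sigma'$, the last factor is at most a constant times $\delta(z)^{-\eta}$. Tonelli's theorem and Lemma \ref{forelli rudin} for $\sigma$, with $z$ and $w$ interchanged, now give
\begin{align*}
\int_N(Tf)^p\,d\sigma&\lesssim\int_Nf(w)^p\,\delta(w)^{\eta p}\left(\int_N\frac{\delta(z)^{-\eta p}}{\sigma(B(w,D))}\,d\sigma(z)\right)d\sigma(w)\\
&\lesssim\int_Nf^p\,d\sigma.\qedhere
\end{align*}
\end{proof}

\section{Concluding Remarks}

The estimate for $T$ uses only the doubling of $\mu$, the porosity in Lemma \ref{porous} and the size bound \eqref{size}, so it holds for any kernel and bounded quasi-metric space with these three properties. It does not use the smoothness or holomorphy of the kernel, nor any previously known $L^p$ bound.

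The argument proves Theorem \ref{main} for all the domains, exponents and weights of \cite{HWW}. It does not recover the sharp power $\max\{1,1/(p-1)\}$ of $[\sigma]_{\mathcal{B}_p}$ in the operator norm, a further result for which we refer to \cite{HWW2}. The converse question, whether $\mathcal{B}_p$ is necessary, requires lower bounds for $K$ and is studied in \cite[Section 4]{HWW}.

\end{document}
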